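\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathrm{D}}

\title{Is the Hurst Index of a Hermite Process Hard to Estimate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hermite process of order $q\ge2$ has the covariance of a fractional Brownian
motion, but its Hurst index $H$ has appeared much harder to estimate. From $n$
observations, the usual estimators converge at the rate $n^{-(2-2H)/q}$, up to a
logarithm, with a non-Gaussian limit. The asymptotically normal estimators known
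for general $q$ converge more slowly than any power of $n$. We show that the
difficulty is not intrinsic. We make the error of the realized variance a part of the fitted model.
This gives an estimator with the rate $n^{-1/2}$ and a feasible central limit
theorem for every $q$ and every $H\in(1/2,1)$. The order $q$ need not be known,
and is itself estimated consistently. A drift, a stochastic volatility and a small
measurement error are allowed. We also prove that $n^{-1/2}$ is the minimax rate.
\end{abstract}

\section{Introduction}
The Hurst index $H$ of a self-similar process with stationary increments can be
read from the way its realized variance scales with the sampling step. For a
fractional Brownian motion observed at $n$ equidistant times, a ratio of two
realized variances of second differences estimates $H$ with a normal error of
order $n^{-1/2}$; see Istas and Lang~\cite{IL}. The fractional Brownian motion is
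only the first of the Hermite processes. The one of order $q$ is the limit of
partial sums of a function of Hermite rank $q$ of a long memory Gaussian
sequence~\cite{DM,Taqqu}. The one of order $2$ is the Rosenblatt process.

For $q\ge2$ the picture changes. Put
\[
\alpha:=2(1-H)/q .
\]
Chronopoulou et al.~\cite{CTV11} showed that the relative error of the realized
variance is of order $n^{-\alpha}$, with a Rosenblatt limit. The associated
estimators of $H$ inherit this rate, up to a logarithm. The exponent $\alpha$ is
always below $1/2$; it is $2/15$ for $q=3$ and $H=0.8$. Slow rates and non-Gaussian
limits persist for longer filters~\cite{CTV09}, for wavelets~\cite{BT10,CRTT} and
for the Whittle estimator~\cite{BT14}. That the last can lose its rate under a
nonlinear transformation was discovered by Giraitis and Taqqu~\cite{GT}.

Two ways around the problem have been found. For $q=2$, the dominant error is a
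multiple of the terminal value of the observed process. Tudor and Viens~\cite{TV}
subtracted it and obtained Gaussian asymptotics when $H<2/3$. For $q\ge3$ the
dominant error is no longer such a multiple. For general $q$, Ayache and
Tudor~\cite{AT} constructed the first asymptotically normal estimator by keeping
only increments that are far enough apart to be nearly independent. Ayache et
al.~\cite{ALT} recently extended this method to weighted power variations and
integrated volatility. It uses about $2^{N^a}$ out of $n=2^N$ increments, with
$a<1$, so its error decays more slowly than any power of $n$. To our knowledge, it
has remained open whether the rate $n^{-1/2}$ can be attained in general, and no
minimax lower bound is available for $q\ge2$.

A similar difficulty arises in a different subject. Fukasawa, Takabatake and
Westphal~\cite{FTW} observed that a scaling regression for the roughness of
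volatility is misled by the error of the volatility proxy. Their remedy was to
work out the second order structure of that error and to fit it, together with the
signal, in a quadratic estimation function. They controlled the remaining
non-Gaussian terms by expanding them into polynomial functionals of a Gaussian
process, whose covariances decay quickly after filtering.

This paper deals with an error produced by the process itself. We
combine three ingredients. (1)~As a function of the sampling step, the slow part
of the error is a sum of $q-1$ power laws. Their amplitudes are random and
unobserved, but their exponents are determined by $(q,H)$, so they can be included
in the fitted model. (2)~A quadratic form orthogonal to these components has
short-range dependence in every Wiener chaos, and is a martingale up to a
coboundary. (3)~The driving noise can be perturbed so that a single increment of
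the Hermite process moves. This bounds the distance between the laws for two
values of $H$, although no usable likelihood is available. The outcome is that
$n^{-1/2}$ is attainable and optimal for all $q$ and $H$.

Combining scales to cancel known powers is as old as the methods of Prony and
Richardson, and is familiar from the multi-scale realized volatility of
Zhang~\cite{Zhang}. Deterministic biases with exponents depending on $H$ are
removed by an iteration in Chong et al.~\cite{CHLRS}. We also borrow the martingale
approximation of Gordin~\cite{Gordin}, the treatment of random weights by Young
integration from Corcuera et al.~\cite{CNP}, and the representation of a score as
a Skorokhod integral from Gobet~\cite{Gobet}.

Section~\ref{S2} gives the model, the estimator and the theorems.
Section~\ref{S3} describes two examples and Section~\ref{S4} concludes. All proofs
are in the Appendix.

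\section{Model, Estimator, and its Optimality}\label{S2}
\subsection{Model}
Let $q\in\mathbb N$, $H\in(1/2,1)$, $\alpha=2(1-H)/q$ and
\[
\rho:=2^{-\alpha},\qquad\text{so that}\quad\rho^q=4^{H-1}\in(1/2,1).
\]
Let $W$ be a two-sided Brownian motion and $I_p$ its multiple Wiener--It\^o
integral of order $p$. Put
\begin{equation}\label{e}
e_s(u):=c_\alpha(s-u)_+^{-(1+\alpha)/2},\qquad
\int_\R e_s(u)e_t(u)\,du=|s-t|^{-\alpha},
\end{equation}
where the second identity fixes $c_\alpha>0$. For a bounded function $\phi$ with
compact support and $p\alpha<1$, define
\[
J_p(\phi):=I_p\Big(\int\phi(s)\,e_s^{\otimes p}\,ds\Big),\qquad J_0(\phi):=\int\phi(s)\,ds .
\]
The Hermite process of order $q$ and index $H$ is $Z_t:=\kappa J_q(\one_{[0,t]})$,
where $\kappa^2=H(2H-1)/q!$. It satisfies $\E Z_t^2=t^{2H}$, and its paths are
H\"older continuous of every order below $H$. When $q\ge2$ we have $\alpha<1/2$,
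and $R_t:=J_2(\one_{[0,t]})$ is a multiple of a Rosenblatt process of index
$1-\alpha$.

We observe
\begin{equation}\label{model}
X_i:=Y_{i/n}+\tau_n\epsilon_i,\quad i=0,\dots,n,\qquad
Y_t:=Y_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dZ_s,
\end{equation}
where the last integral is a pathwise Young integral. Write
$A_t:=\int_0^t\sigma_s^2\,ds$, and let $\mathcal F$ be the $\sigma$-field generated
by $(W,Y_0,b,\sigma)$. We assume the following.
\begin{itemize}
\item[(A.1)] For some $\gamma\in(1/2,1)$, the processes $b$ and $\sigma$ have
$\gamma$-H\"older paths on $[0,1]$, and $A_1>0$ a.s.
\item[(A.2)] The $\epsilon_i$, $i\in\mathbb Z$, are i.i.d.\ standard normal and
independent of $\mathcal F$, and $n^H\tau_n\to\tau\in[0,\infty)$.
\end{itemize}
All of $q,H,b,\sigma$ and $\tau_n$ are unknown. The processes $b$ and $\sigma$ may
depend on $W$ in any way. Condition (A.2) lets the measurement error be as large
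as an increment of $Y$, as does condition (H.3) in~\cite{FTW}. The classical
problem is the case $Y=\sigma Z$ with a constant $\sigma$ and $\tau_n=0$.

For $j\ge0$, put
\[
\nabla_jX_i:=2^{-j}\big(X_{i+2^{j+1}}-2X_{i+2^j}+X_i\big)
\]
if $i+2^{j+1}\le n$, and $\nabla_jX_i:=0$ otherwise. We encode a linear combination
of scales by a real polynomial $P(z)=\sum_jw_jz^j$, and set
\[
Q_i[P]:=\sum_jw_j(\nabla_jX_i)^2,\qquad
V_t[P]:=\frac1n\sum_{0\le i<\lfloor nt\rfloor}Q_i[P],\qquad V[P]:=V_1[P].
\]
Thus $V[z^j]$ is a realized variance with step $2^j/n$. The next theorem describes
its error. Here and below, $\mathcal N$ is a standard normal variable independent
of $\mathcal F$, and stable convergence refers to $\mathcal F$.

\begin{thm}\label{T1}
Assume (A.1) and (A.2). Let $P$ be a polynomial with $P(1/4)=0$, and put
\[
\mathcal E^n_t[P]:=n^{2H}V_t[P]-\mu P(\rho^q)A_t,\qquad \mu:=4-4^H .
\]
\begin{itemize}
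\item[(i)] If $q\ge2$, there is a constant $\mu'>0$, depending only on $(q,H)$,
such that
\[
\sup_{t\le1}\Big|n^\alpha\mathcal E^n_t[P]-\mu'P(\rho^{q-1})\int_0^t\sigma_s^2\,dR_s\Big|
\to0\quad\text{in probability.}
\]
\item[(ii)] Let $q\ge1$, and suppose that $P(\rho^r)=0$ for $1\le r\le q-1$. Then
$\sup_{t\le1}|\mathcal E_t^n[P]|=O_\PP(n^{-1/2})$, and
$\sqrt n\,\mathcal E^n_1[P]\to S[P]^{1/2}\mathcal N$ stably, where
\[
S[P]:=\int_0^1\big(\Sigma_1\sigma_s^4+\Sigma_2\tau^2\sigma_s^2+\Sigma_3\tau^4\big)\,ds .
\]
The constants $\Sigma_k\ge0$ are given in \eqref{Sigma} and depend only on
$(q,H,P)$. Moreover, $\Sigma_1>0$ unless $P=0$.
\end{itemize}
\end{thm}

\begin{rem}[The fitted model]
Part (ii) says that, over any fixed number of scales,
\begin{equation}\label{fit}
n^{2H}V[z^j]=\mu A_1\rho^{qj}+\sum_{r=1}^{q-1}\Xi^n_r\rho^{rj}+\Xi^n_0\,4^{-j}+O_\PP(n^{-1/2}),
\end{equation}
with random amplitudes $\Xi_r^n$ that do not depend on $j$. The first term is the
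signal. The term in $4^{-j}$ is the measurement error, and plays the part of the
proxy error in~\cite{FTW}. The sum in between comes from the nonlinearity of $Z$.
Its $r$th term scales like the realized variance of a fractional Brownian motion
with index $1-r\alpha/2$. The usual estimators treat this sum as noise, and so they
converge slowly.
\end{rem}

\subsection{Construction of the Estimator}
Put $N_j(z):=z^j(z-1/4)$ and, for $y\in\R$ and $k\in\mathbb N$,
\[
P^*_{k,y}(z):=\Big(z-\frac14\Big)\prod_{r=1}^{k-1}(z-y^r),\qquad
P_{k,y}(z):=(z-y^k)\,P^*_{k,y}(z).
\]
We first estimate the order. Let $\widetilde\theta_n:=V[N_1]/V[N_0]$, which is a
pilot estimator of $\rho^q$, and
\[
B_j:=\sup_{t\le1}\left|\frac{V_t[N_{j+1}]}{V[N_{j+1}]}-\frac{V_t[N_j]}{V[N_j]}\right|,\qquad j=0,1.
\]
Set $\widehat q:=1$ if $B_0\le n^{-1/2}\log n$. Otherwise, let $\widehat q$ be the
positive integer nearest to $\log\widetilde\theta_n/\log(B_0/B_1)$.

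Next, let $\widehat\rho$ be the real root of the polynomial equation
\begin{equation}\label{EE}
V[P_{\widehat q,y}]=0
\end{equation}
in $y$ that is nearest to $\widetilde\theta_n^{1/\widehat q}$, and define
\[
\widehat H_n:=1+\frac{\widehat q}{2}\log_2\widehat\rho .
\]
Solving \eqref{EE} amounts to fitting \eqref{fit} exactly on the scales
$j=0,\dots,\widehat q+1$, with all amplitudes free.

Finally, cut $\{0,\dots,n-1\}$ into consecutive blocks $\mathcal B$ of length
$\ell:=\lfloor n^{1/4}\rfloor$, discarding an incomplete last block, and put
\[
\widehat{\mathcal V}_n:=\Big(\frac{\widehat q}{2\widehat\rho\log2}\Big)^2\,
\frac{n^{-1}\sum_{\mathcal B}\big(\sum_{i\in\mathcal B}Q_i[P_{\widehat q,\widehat\rho}]\big)^2}
{\big(\partial_yV[P_{\widehat q,y}]\big|_{y=\widehat\rho}\big)^2}.
\]
Whenever one of these quantities is undefined, it is given an arbitrary fixed
value. The proofs show that this happens with vanishing probability.

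\subsection{Main Theorems}
\begin{thm}\label{T2}
Assume (A.1) and (A.2). For every $q\ge1$ and $H\in(1/2,1)$, we have
$\PP(\widehat q=q)\to1$ and
\[
\sqrt n(\widehat H_n-H)\to\mathcal V^{1/2}\mathcal N\quad\text{stably},\qquad
\mathcal V:=\frac{S[P_{q,\rho}]}{\big(2\log2\cdot\mu A_1\rho^qP^*_{q,\rho}(\rho^q)\big)^2}\in(0,\infty).
\]
Furthermore, $\widehat{\mathcal V}_n\to\mathcal V$ in probability, so that
$\sqrt{n/\widehat{\mathcal V}_n}\,(\widehat H_n-H)$ converges in law to $N(0,1)$.
\end{thm}

When $\sigma$ is constant, $\mathcal V$ is deterministic and the limit is normal.
The same statistics estimate the integrated volatility. For $k\in\mathbb N$ and
$h\in(1/2,1)$, put $y:=2^{-2(1-h)/k}$ and
\[
\widehat A(k,h):=\frac{n^{2h}V[P^*_{k,y}]}{(4-4^h)P^*_{k,y}(y^k)} .
\]

\begin{cor}\label{C1}
Under (A.1) and (A.2), stably,
\[
\sqrt n\big(\widehat A(q,H)-A_1\big)\to\frac{S[P^*_{q,\rho}]^{1/2}}{\mu|P^*_{q,\rho}(\rho^q)|}\,\mathcal N,
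\qquad
\frac{\sqrt n}{\log n}\Big(\frac{\widehat A(\widehat q,\widehat H_n)}{A_1}-1\Big)\to2\mathcal V^{1/2}\mathcal N .
\]
\end{cor}

The rate in Theorem~\ref{T2} cannot be improved, even in the classical problem
with $q$ known.

\begin{thm}\label{T3}
Fix $q\ge1$. Let $\PP^n_{H,\sigma}$ be the law of $(\sigma Z_{i/n})_{0\le i\le n}$,
where $\sigma>0$ is a constant.
\begin{itemize}
\item[(i)] For every compact $\mathcal K\subset(1/2,1)$, the estimator
$\widehat H_n$, computed with $q$ in place of $\widehat q$, satisfies
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{H\in\mathcal K,\,\sigma>0}
\PP^n_{H,\sigma}\big(\sqrt n|\widehat H_n-H|>M\big)=0 .
\]
\item[(ii)] For every nonempty open $\mathcal O\subset(1/2,1)\times(0,\infty)$,
there is $c>0$ such that
\[
\liminf_{n\to\infty}\inf_{T_n}\sup_{(H,\sigma)\in\mathcal O}
\PP^n_{H,\sigma}\big(\sqrt n|T_n-H|\ge c\big)\ge\frac14,
\]
where the infimum is over all estimators.
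\end{itemize}
\end{thm}

\begin{rem}[Why longer filters do not suffice]
The mechanism behind Theorem~\ref{T1} is a gain in the decay of dependence for
polynomial functionals whose kernel has total mass zero (Lemma~\ref{L1}). It is the
counterpart of the gain obtained by filtering in~\cite[Appendix~C]{FTW}. In the
square of $J_q(\phi)$, the relevant masses are multiples of
$\iint\phi(s)\phi(t)|s-t|^{-r\alpha}\,ds\,dt$. For $r\ge1$ these are positive for
every step function $\phi\ne0$, however many vanishing moments it has. The
cancellation must therefore take place after squaring, across scales.
\end{rem}

\section{Examples}\label{S3}
\subsection{The Rosenblatt Process}
Suppose it is known that $q=2$ and $\tau_n=0$. The factor $z-1/4$ serves only to
center the squared measurement error, so it can be dropped from all the
polynomials without changing the proofs. Equation \eqref{EE} becomes the cubic
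\[
V[z^2]-(y+y^2)V[z]+y^3V[1]=0 .
\]
If $\widehat\rho$ is its root nearest to $(V[z]/V[1])^{1/2}$, then
$1+\log_2\widehat\rho$ estimates $H$ at the rate $n^{-1/2}$ on the whole range
$1/2<H<1$. The usual estimator, $1+\frac12\log_2(V[z]/V[1])$, has the rate
$n^{H-1}$.

\subsection{Differential Equations Driven by a Hermite Process}
Let $Y$ be a solution of $dY_t=f(Y_t)\,dt+g(Y_t)\,dZ_t$ whose paths are H\"older
continuous of some order above $1/2$. Suppose that $f$ and $g$ are locally
Lipschitz and that $g(Y_0)\ne0$. Then (A.1) holds with $b=f(Y)$ and $\sigma=g(Y)$.
Theorem~\ref{T2} identifies the order of the noise and gives confidence intervals
of length $O_\PP(n^{-1/2})$ for its index, without knowledge of $f$ or $g$. This
covers the Hermite Ornstein--Uhlenbeck process.

\section{Conclusion}\label{S4}
The Hurst index of a Hermite process of any order can be estimated at the same
rate as that of a fractional Brownian motion, and at no better rate. The slow
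fluctuations of the realized variance have a rigid dependence on the scale. This
makes them removable, and it also reveals the order of the process. Our results
are asymptotic, and we do not claim that $\mathcal V$ is the smallest possible
variance. The factor $P^*_{q,\rho}(\rho^q)$ in its denominator is small when $q$ is
large, or when $q\ge2$ and $H$ is near $1$. The efficient variance and the finite
sample behavior remain to be studied.

\appendix
\section{Notation and Standard Facts}
We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. The letter $\eta$ denotes an
arbitrarily small positive number. We use the following facts on Wiener chaos; see
Nualart~\cite[Chapter~1]{Nualart}. All $L^p$ norms, $2\le p<\infty$, are equivalent
on a finite sum of chaoses. For symmetric kernels,
\begin{equation}\label{prod}
I_q(f)^2=\sum_{r=0}^qr!\binom qr^2I_{2q-2r}(f\otimes_rf).
\end{equation}
The Malliavin derivative $\DD$ and its adjoint $\delta$ satisfy
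$\E\,\delta(U)^2\le\E\|U\|^2+\E\|\DD U\|^2$ for $U\in\mathbb D^{1,2}(L^2(\R))$.
We also use Young's inequality~\cite{Young}: if $\gamma+\beta>1$ and $[\,\cdot\,]$
denotes the H\"older seminorm, then
\begin{equation}\label{young}
\Big|\int_s^t(f_u-f_s)\,dg_u\Big|\le C[f]_\gamma[g]_\beta|t-s|^{\gamma+\beta}.
\end{equation}

Put $W^n_t:=\sqrt nW_{t/n}$. Let $I^n_p$ and $J^n_p$ be defined from $W^n$ as $I_p$
and $J_p$ are from $W$. A change of variables gives
\begin{equation}\label{ss}
J^n_p(\phi)=n^{1-p\alpha/2}J_p(\phi(n\,\cdot)).
\end{equation}
Let $\mathcal G_i$ be generated by the increments of $W^n$ on $(-\infty,i]$ and by
$(\epsilon_k)_{k\le i}$.

A \emph{polynomial sequence} is one of the form
$U_i=u(W^n_{i+\cdot}-W^n_i,\epsilon_{i+\cdot})$, where $u$ does not depend on $n$,
lies in a finite sum of chaoses of $(W^n,\epsilon)$, and is such that $U_i$ is
$\mathcal G_{i+L}$-measurable for some $L$. Such a sequence is stationary and
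ergodic, its law does not depend on $n$, and $\max_{i\le n}|U_i|=O_\PP(n^\eta)$. We
call it \emph{short-range} if it is centered and
\[
\sum_{i\ge1}\|\E[U_i|\mathcal G_0]\|_2<\infty .
\]
Since $|\E U_0U_i|\le\|U_0\|_2\|\E[U_i|\mathcal G_L]\|_2$, a short-range sequence has
summable covariances. In particular, $\|\sum_{i<m}U_i\|_2\le C\sqrt m$.

Finally, put $\phi:=\one_{[1,2)}-\one_{[0,1)}$, $\phi_j(s):=2^{-j}\phi(2^{-j}s)$ and
\[
\xi_{i,j}:=\kappa J^n_q(\phi_j(\cdot-i)),\qquad
\zeta_{i,j}:=2^{-j}(\epsilon_{i+2^{j+1}}-2\epsilon_{i+2^j}+\epsilon_i).
\]
By \eqref{ss}, $\xi_{i,j}$ is the $j$th filtered increment of $(n^HZ_{i/n})_i$.
Hence $\E\xi_{i,j}^2=\mu\rho^{qj}$. Also, $\E\zeta_{i,j}^2=6\cdot4^{-j}$.

\section{Decay of Dependence for Polynomial Functionals}
Let $K$ be a finite signed measure on $[0,L]^p$, with total variation $\|K\|$. Put
\[
g_K:=\int e_{s_1}\otimes\dots\otimes e_{s_p}\,K(ds).
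\]
Call $K$ \emph{admissible} if $g_{|K|}\in L^2(\R^p)$. In that case
$U_i[K]:=I^n_p(g_K(\cdot-i))$, with all $p$ arguments shifted by $i$, is a centered
polynomial sequence.

\begin{lem}\label{L1}
Let $K$ be admissible.
\begin{itemize}
\item[(a)] For $i>L$, we have $|\E U_0[K]U_i[K]|\le p!\|K\|^2(i-L)^{-p\alpha}$.
\item[(b)] If $K$ has total mass zero, then
$\|\E[U_i[K]\,|\,\mathcal G_0]\|_2\le Ci^{-1-p\alpha/2}$ for $i\ge1$. In particular,
$U[K]$ is short-range.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{e}, the covariance in (a) is the sum over permutations $\pi$ of
\[
\iint\prod_{a=1}^p|i+s'_{\pi(a)}-s_a|^{-\alpha}\,K(ds)K(ds'),
\]
which gives (a). The conditional expectation in (b) is the multiple integral of
the restriction of $g_K(\cdot-i)$ to $(-\infty,0]^p$. For $u$ in this set and
$s\in[0,L]^p$,
\[
1-\frac{pL}{i}\le\prod_{a=1}^p\frac{e_{i+s_a}(u_a)}{e_i(u_a)}\le1 .
\]
Since $K$ integrates constants to zero,
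$|g_K(u-i)|\le pL\|K\|\,i^{-1}\prod_ae_i(u_a)$. Now use
$\int_{-\infty}^0e_i(u)^2du=c_\alpha^2i^{-\alpha}/\alpha$.
\end{proof}

\begin{lem}\label{L2}
Let $P(z)=\sum_{j=0}^dw_jz^j$ and $L=2^{d+1}$. There are admissible measures $K_r$
on $[0,L]^{2(q-r)}$ such that
\[
\sum_jw_j\xi_{i,j}^2=\mu P(\rho^q)+\sum_{r=0}^{q-1}U_i[K_r].
\]
The total mass of $K_r$ is $\mu_rP(\rho^r)$, where $\mu_r$ depends only on
$(r,q,H)$. We have $\mu_0=0$, and $\mu_r>0$ for $r\ge1$.
\end{lem}
\begin{proof}
Apply \eqref{prod} and \eqref{e}. The term $r=q$ is the mean. For $r<q$, the
measure $K_r$ is the image of
\[
\kappa^2r!\binom qr^2\sum_jw_j\,\phi_j(s)\phi_j(t)\,|s-t|^{-r\alpha}\,ds\,dt
\]
under the map that repeats each of $s$ and $t$ exactly $q-r$ times. It is finite
because $r\alpha<1$. It is admissible because the kernel of $J_q(|\phi_j|)$ is
square integrable, and hence so are its contractions. By scaling,
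\[
\iint\phi_j(s)\phi_j(t)|s-t|^{-r\alpha}\,ds\,dt
=\rho^{rj}\iint\phi(s)\phi(t)|s-t|^{-r\alpha}\,ds\,dt .
\]
The last integral vanishes for $r=0$, as $\int\phi=0$. It is positive for $r\ge1$,
as the Riesz kernel is strictly positive definite.
\end{proof}

\begin{lem}\label{L3}
If $P\ne0$, then $\liminf_{m\to\infty}m^{-1}\|\sum_{i<m}U_i[K_0]\|_2^2>0$.
\end{lem}
\begin{proof}
The Fourier transform of $e_0$ has modulus proportional to
$|\lambda|^{(\alpha-1)/2}$. To apply this, multiply $e_s(u)$ by
$e^{-\varepsilon(s-u)}$ and let $\varepsilon\downarrow0$. Plancherel's theorem then
shows that the quantity in the lemma is a positive multiple of
\begin{equation}\label{fejer}
\int_{\R^{2q}}|k(\lambda)|^2\,F_m(\lambda_1+\dots+\lambda_{2q})\prod_a|\lambda_a|^{\alpha-1}\,d\lambda,
\qquad F_m(v):=\frac{\sin^2(mv/2)}{m\sin^2(v/2)} .
\end{equation}
Here $k$ is the continuous function
\[
k(\lambda):=\sum_{|T|=q}\sum_jw_j\,
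\widehat\phi\Big(2^j\sum_{a\in T}\lambda_a\Big)\,
\widehat\phi\Big(2^j\sum_{a\notin T}\lambda_a\Big),
\]
where $T$ runs over subsets of $\{1,\dots,2q\}$. Take
$\lambda^0=(v,-v,0,\dots,0)$ with $v\neq0$. Since $\widehat\phi(0)=0$, the value
$k(\lambda^0)$ is a positive multiple of
\[
\sum_jw_j|\widehat\phi(2^jv)|^2=16v^{-2}\sum_jw_j4^{-j}\sin^4(2^{j-1}v).
\]
The highest frequency in the last sum comes from the leading coefficient of $P$
alone. So we can choose $v$ with $k(\lambda^0)\ne0$. On a small ball around
$\lambda^0$, the function $|k|^2\prod_a|\lambda_a|^{\alpha-1}$ is bounded below. The
part of this ball where $|\sum_a\lambda_a|\le1/m$ has volume at least $c/m$, and
$F_m\ge cm$ there. Hence \eqref{fejer} is bounded below.
\end{proof}

\section{Limit Theorems for Weighted Sums}
In this section, a \emph{weight} is an $\mathcal F$-measurable process with
$\gamma$-H\"older paths on $[0,1]$.

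\begin{lem}\label{L4}
Let $U$ be a polynomial sequence with $\|\sum_{i<m}U_i\|_2\le Cm^\nu$ for all $m$,
where $\nu\in[1/2,1)$. For every weight $f$,
\[
\max_{k\le n}\Big|\sum_{i<k}f_{i/n}U_i\Big|=O_\PP(n^\nu).
\]
\end{lem}
\begin{proof}
Let $S^n$ be the linear interpolation of $S^n_{k/n}:=n^{-\nu}\sum_{i<k}U_i$. By
stationarity and the equivalence of norms,
$\|S^n_t-S^n_s\|_p\le C_p|t-s|^\nu$ for all $p$. Kolmogorov's criterion gives
$[S^n]_\beta=O_\PP(1)$ for every $\beta<1/2$. Choose $\beta\in(1-\gamma,1/2)$. By
\eqref{young}, $\int_0^tf\,dS^n=O_\PP(1)$ uniformly in $t$, and
\begin{equation}\label{riem}
\max_{k\le n}\Big|n^{-\nu}\sum_{i<k}f_{i/n}U_i-\int_0^{k/n}f\,dS^n\Big|
\le Cn^{1-\gamma-\beta}[f]_\gamma[S^n]_\beta=o_\PP(1).
\end{equation}
This proves the lemma.
\end{proof}

\begin{prop}\label{P1}
Let $U^1,\dots,U^d$ be short-range sequences that are uncorrelated with each other
at all lags, and uncorrelated with $W^n$. Let $f^1,\dots,f^d$ be weights. Put
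\[
\Sigma_k:=\sum_{i\in\mathbb Z}\E U^k_0U^k_i,\qquad
S:=\sum_k\Sigma_k\int_0^1(f^k_s)^2\,ds,\qquad
\Upsilon_i:=\sum_kf^k_{i/n}U^k_i .
\]
Then $n^{-1/2}\sum_{i<n}\Upsilon_i\to S^{1/2}\mathcal N$ stably, and
$n^{-1}\sum_{\mathcal B}(\sum_{i\in\mathcal B}\Upsilon_i)^2\to S$ in probability.
\end{prop}
\begin{proof}
Choose $L$ such that every $U^k_{i-L}$ is $\mathcal G_i$-measurable. Following
Gordin~\cite{Gordin}, put
\[
\chi^k_i:=\sum_{l\ge1}\E[U^k_{i+l-L}|\mathcal G_i],\qquad
m^k_i:=U^k_{i-L}+\chi^k_i-\chi^k_{i-1}.
\]
The series converges in $L^2$. Both sequences are polynomial, and
$\E[m^k_i|\mathcal G_{i-1}]=0$. The partial sums of $U^k$ and $m^k$ over $N$
consecutive indices differ by a term bounded in $L^2$ and of maximal size
$O_\PP(n^\eta)$ over $N\le n$. Comparing their covariances as $N\to\infty$ gives
\[
\E m^k_0m^{k'}_0=\Sigma_k\one_{\{k=k'\}},\qquad \E m^k_1W^n_1=0 .
\]

Let $S^{n,k}$ be the interpolated partial sum process of $U^k$, normalized by
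$\sqrt n$. Apply the invariance principle for stationary ergodic martingale
differences~\cite[Theorem~18.3]{Bill} to linear combinations of
$m^1_i,\dots,m^d_i$ and $W^n_i-W^n_{i-1}$, over $|i|\le Mn$ for any fixed $M$. It
shows that $((S^{n,k})_k,W)$ converges in law to $((\sqrt{\Sigma_k}\mathsf B^k)_k,W)$,
where the $\mathsf B^k$ are independent Brownian motions, independent of $W$. This
is stable convergence with respect to $\sigma(W)$. The $S^{n,k}$ are functions of
$(W,\epsilon)$, and $\epsilon$ is independent of $\mathcal F$. Conditioning an
$\mathcal F$-measurable test variable on $W$ therefore gives stable convergence
with respect to $\mathcal F$.

The proof of Lemma~\ref{L4} shows that $S^{n,k}$ is tight in every H\"older norm of
order below $1/2$. Fix $\gamma'<\gamma$ and $\beta<1/2$ with $\gamma'+\beta>1$. Then
$(f^k,S^{n,k})_k$ converges stably in the closures of the smooth functions for the
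H\"older norms of orders $\gamma'$ and $\beta$. The Young integral is continuous on
these spaces. By \eqref{riem}, $n^{-1/2}\sum_{i<n}\Upsilon_i$ converges stably to
$\sum_k\sqrt{\Sigma_k}\int_0^1f^k\,d\mathsf B^k$. Given $\mathcal F$, this limit is
normal with mean zero and variance $S$.

For the second claim, let $nt_{\mathcal B}$ be the first index of $\mathcal B$ and
$M^k_{\mathcal B}:=\sum_{i\in\mathcal B}m^k_{i+L}$. Uniformly in $\mathcal B$,
\[
\sum_{i\in\mathcal B}\Upsilon_i-\sum_kf^k_{t_{\mathcal B}}M^k_{\mathcal B}
=O_\PP\big(n^\eta+n^\eta\ell(\ell/n)^\gamma\big)=o_\PP(\sqrt\ell).
\]
The variables
$M^k_{\mathcal B}M^{k'}_{\mathcal B}-\sum_{i\in\mathcal B}m^k_{i+L}m^{k'}_{i+L}$ are
martingale differences in $\mathcal B$, with second moments $O(\ell^2)$. By Doob's
inequality and the ergodic theorem,
\[
\frac1n\sum_{\mathcal B:\,t_{\mathcal B}\le t}M^k_{\mathcal B}M^{k'}_{\mathcal B}
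\to t\,\Sigma_k\one_{\{k=k'\}}
\]
uniformly in $t$, in probability. The left side has total variation $O_\PP(1)$.
Integrating the continuous function $f^kf^{k'}$ against it proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{T1}}
Let $P(z)=\sum_{j\le d}w_jz^j$, $L=2^{d+1}$ and $t_n:=n^H\tau_n$. By \eqref{young},
freezing $\sigma$ at $i/n$ changes $\nabla_jX_i$ by $O_\PP(n^{-H-\gamma+\eta})$. The
second difference of the drift is $O_\PP(n^{-1-\gamma})$. Hence, uniformly in
$i\le n-L$,
\[
n^H\nabla_jX_i=\sigma_{i/n}\xi_{i,j}+t_n\zeta_{i,j}+O_\PP(n^{-\gamma+\eta}).
\]
Define
\begin{equation}\label{Sigma}
U^1_i:=\sum_{r<q}U_i[K_r],\quad
U^2_i:=2\sum_jw_j\xi_{i,j}\zeta_{i,j},\quad
U^3_i:=\sum_jw_j\zeta_{i,j}^2,\quad
\Sigma_k:=\sum_{i\in\mathbb Z}\E U^k_0U^k_i,
\end{equation}
where $\Sigma_1$ is used only in case (ii). Squaring and applying Lemma~\ref{L2},
we get, uniformly in $i\le n-L$,
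\begin{equation}\label{local}
n^{2H}Q_i[P]=\mu P(\rho^q)\sigma^2_{i/n}+\sigma_{i/n}^2U^1_i+t_n\sigma_{i/n}U^2_i+t_n^2U^3_i
+O_\PP(n^{-\gamma+\eta}).
\end{equation}
For the remaining indices, of which there are fewer than $L$, both sides are
$O_\PP(n^\eta)$. The Riemann sums of $\sigma^2$ approximate $A_t$ with error
$O_\PP(n^{-\gamma})$. As $\gamma>1/2$, it follows that, uniformly in $t$,
\begin{equation}\label{global}
\mathcal E^n_t[P]=\frac1n\sum_{i<\lfloor nt\rfloor}
\big(\sigma_{i/n}^2U^1_i+t_n\sigma_{i/n}U^2_i+t_n^2U^3_i\big)+o_\PP(n^{-1/2}).
\end{equation}

We have $\E U^3_i=6P(1/4)=0$. For $i\ge1$, the $\zeta_{i,j}$ are independent of
$\mathcal G_0\vee\sigma(W)$, so that $\E[U^2_i|\mathcal G_0]=\E[U^3_i|\mathcal G_0]=0$.
Thus $U^2$ and $U^3$ are short-range. By Lemma~\ref{L4}, they contribute
$O_\PP(n^{-1/2})$ to \eqref{global}.

\begin{proof}[Proof of (ii)]
By Lemma~\ref{L2}, every $K_r$ has total mass zero. By Lemma~\ref{L1}(b), $U^1$ is
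short-range. Lemma~\ref{L4} gives the uniform bound, and allows us to replace $t_n$
by $\tau$ in \eqref{global}.

The sequence $U^1$ lies in chaoses of $W^n$ of order at least two. The sequences
$U^2$ and $U^3$ are centered given $W$, and are respectively odd and even in
$\epsilon$. So the three sequences are uncorrelated with each other and with $W^n$.
Proposition~\ref{P1}, with the weights $\sigma^2$, $\tau\sigma$ and $\tau^2$, gives
the stable limit. Finally, the $U[K_r]$ lie in distinct chaoses, so
Lemma~\ref{L3} gives $\Sigma_1>0$ when $P\ne0$.
\end{proof}

\begin{proof}[Proof of (i)]
Here $\alpha<1/2$. For $r\le q-2$, Lemma~\ref{L1}(a) bounds the covariances of
$U[K_r]$ by $C(1+i)^{-4\alpha}$. Hence Lemma~\ref{L4} applies with any $\nu$ such
that $\max(1/2,1-2\alpha)<\nu<1-\alpha$. These terms contribute
$O_\PP(n^{\nu-1})=o_\PP(n^{-\alpha})$ to \eqref{global}.

It remains to treat $r=q-1$. Put $\mu':=\mu_{q-1}>0$. Let $K^\circ$ be the image of
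Lebesgue measure on $[0,1]$ under $s\mapsto(s,s)$. It is admissible because
$2\alpha<1$. By \eqref{ss},
\[
U_i[K^\circ]=n^{1-\alpha}(R_{(i+1)/n}-R_{i/n}).
\]
The measure $K_{q-1}-\mu'P(\rho^{q-1})K^\circ$ has total mass zero. By
Lemmas~\ref{L1}(b) and~\ref{L4}, it contributes $O_\PP(n^{-1/2})$. Therefore,
uniformly in $t$,
\[
n^\alpha\mathcal E^n_t[P]=\mu'P(\rho^{q-1})\sum_{i<\lfloor nt\rfloor}\sigma^2_{i/n}
(R_{(i+1)/n}-R_{i/n})+o_\PP(1).
\]
The paths of $R$ are H\"older continuous of some order above $1/2$. By
\eqref{young}, the sum converges uniformly to $\int_0^t\sigma^2\,dR$.
\end{proof}

\section{Proofs of Theorem~\ref{T2} and Corollary~\ref{C1}}
By Theorem~\ref{T1}, using (ii) if $q=1$ and (i) if $q\ge2$,
\begin{equation}\label{lln}
n^{2H}V[P]\to\mu A_1P(\rho^q)\quad\text{in probability, whenever }P(1/4)=0 .
\end{equation}
In particular, $\widetilde\theta_n\to\rho^q$.

\medskip\noindent\textbf{Step 1: the order.}
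If $q=1$, Theorem~\ref{T1}(ii) applies to every $N_j$. It gives
$V_t[N_j]/V[N_j]=A_t/A_1+O_\PP(n^{-1/2})$ uniformly in $t$. Thus
$B_0=O_\PP(n^{-1/2})$, and $\PP(\widehat q=1)\to1$.

Let $q\ge2$. Put
\[
\mathcal R_t:=\int_0^t\sigma^2\,dR,\qquad
\Pi_t:=\mathcal R_t-\frac{A_t}{A_1}\mathcal R_1,\qquad
a:=\frac{\mu'(\rho^{q-1}-1/4)}{\mu(\rho^q-1/4)}>0 .
\]
Theorem~\ref{T1}(i) gives, uniformly in $t$,
\[
\frac{V_t[N_j]}{V[N_j]}=\frac{A_t}{A_1}+n^{-\alpha}a\rho^{-j}\frac{\Pi_t}{A_1}+o_\PP(n^{-\alpha}).
\]
Hence
\[
n^\alpha B_j\to a\rho^{-j}(\rho^{-1}-1)\sup_{t\le1}|\Pi_t|/A_1
\quad\text{in probability.}
\]
We claim that this limit is positive a.s. Indeed, $\Pi_t=\int_0^t\sigma^2\,dG$ with
$G_t:=R_t-t\mathcal R_1/A_1$. Suppose $\Pi\equiv0$. On an interval where $\sigma^2$
is bounded below, \eqref{young} shows that $G$ is H\"older continuous of an order
above $1$, and hence constant. Then some second difference of $R$ at distinct,
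equally spaced rational times vanishes. This has probability zero, because a
nonzero element of the second chaos has no atoms.

Since $\alpha<1/2$, it follows that $\PP(B_0>n^{-1/2}\log n)\to1$. Also
$B_0/B_1\to\rho$, so that $\log\widetilde\theta_n/\log(B_0/B_1)\to q$. Thus
$\PP(\widehat q=q)\to1$. From now on we work on the event $\{\widehat q=q\}$.

\medskip\noindent\textbf{Step 2: the index.}
Put $\Psi_n(y):=n^{2H}V[P_{q,y}]$. This is a polynomial in $y$ of bounded degree. By
\eqref{lln}, its coefficients converge in probability to those of
$\Psi(y):=\mu A_1P_{q,y}(\rho^q)$. We have
\[
\Psi(\rho)=0,\qquad \Psi'(\rho)=-\mu A_1q\rho^{q-1}P^*_{q,\rho}(\rho^q)\ne0 .
\]
So there is a fixed interval around $\rho$ on which, with probability tending to
one, $\Psi_n$ is strictly monotone and has exactly one zero. That zero converges to
$\rho$. As $\widetilde\theta_n^{1/q}\to\rho$, it equals $\widehat\rho$ with
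probability tending to one. By the mean value theorem,
\[
\sqrt n(\widehat\rho-\rho)=-\frac{\sqrt n\,\Psi_n(\rho)}{\Psi'(\rho)+o_\PP(1)} .
\]
The polynomial $P_{q,\rho}$ vanishes at $1/4,\rho,\dots,\rho^q$. Thus
$\Psi_n(\rho)=\mathcal E^n_1[P_{q,\rho}]$, and Theorem~\ref{T1}(ii) applies. Since
\[
\widehat H_n-H=\Big(\frac{q}{2\rho\log2}+o_\PP(1)\Big)(\widehat\rho-\rho),
\]
the stable limit follows. We have $\mathcal V>0$ because $\Sigma_1>0$ and $A_1>0$.

\medskip\noindent\textbf{Step 3: the variance.}
By Step~2, replacing $\widehat\rho$ by $\rho$ changes
$n^{2H}Q_i[P_{q,\widehat\rho}]$ by $O_\PP(n^{-1/2+\eta})$, uniformly in $i$.
Together with \eqref{local}, this gives, uniformly in $\mathcal B$,
\[
n^{2H}\sum_{i\in\mathcal B}Q_i[P_{q,\widehat\rho}]
=\sum_{i\in\mathcal B}\big(\sigma_{i/n}^2U^1_i+t_n\sigma_{i/n}U^2_i+t_n^2U^3_i\big)
+o_\PP(\sqrt\ell).
\]
The second claim of Proposition~\ref{P1}, applied to $U^2$ and $U^3$ separately,
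allows us to replace $t_n$ by $\tau$. Applied to all three sequences, it then gives
\[
n^{4H-1}\sum_{\mathcal B}\Big(\sum_{i\in\mathcal B}Q_i[P_{q,\widehat\rho}]\Big)^2\to S[P_{q,\rho}].
\]
Since $\Psi_n'(\widehat\rho)\to\Psi'(\rho)$, we conclude that
$\widehat{\mathcal V}_n\to\mathcal V$. \qed

\begin{proof}[Proof of Corollary~\ref{C1}]
The first limit is Theorem~\ref{T1}(ii) for $P=P^*_{q,\rho}$. By \eqref{lln}, the
coefficients of the polynomial $y\mapsto n^{2H}V[P^*_{q,y}]$ are $O_\PP(1)$. As
$\widehat\rho-\rho=O_\PP(n^{-1/2})$, we obtain
\[
\widehat A(\widehat q,\widehat H_n)/A_1=n^{2(\widehat H_n-H)}\big(1+O_\PP(n^{-1/2})\big).
\]
The second limit now follows from Theorem~\ref{T2}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}
\subsection{The Upper Bound}
The estimator is scale invariant, so take $\sigma=1$. Then
$n^{2H}Q_i[P]=\sum_jw_j\xi_{i,j}^2$, except for a bounded number of indices. For
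$H\in\mathcal K$, the exponent $\alpha$ stays in a compact subset of $(0,1/q)$.
Hence the norms $\|K_r\|$ and $\|U_0[K_r]\|_2$, and the constants in
Lemma~\ref{L1}, are bounded over $\mathcal K$. By Lemma~\ref{L1}(a), the convergence
\eqref{lln} holds in $L^2$, uniformly over $\mathcal K$. By Lemma~\ref{L1}(b),
$\sqrt n\,\Psi_n(\rho)$ is bounded in $L^2$, uniformly over $\mathcal K$. Moreover,
$|\Psi'(\rho)|$ is bounded below and $\Psi''$ is locally bounded, both uniformly
over $\mathcal K$. Step~2 above therefore holds uniformly, which proves (i).

\subsection{Perturbing a Single Increment}
Fix a compact interval $\mathcal I\subset(0,1/q)$. Constants in the rest of the
proof are uniform in $\alpha\in\mathcal I$ and do not depend on $n$. Let $N:=14q$.
Choose nonzero, nonnegative functions $g_1,\dots,g_N\in C_c^\infty(0,1)$ with
disjoint supports. Put
\[
h_l(u):=\frac1{c_\alpha\,\mathrm{Beta}(\frac{1-\alpha}2,\frac{1+\alpha}2)}
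\int_{-\infty}^u(u-v)^{-(1-\alpha)/2}g_l'(v)\,dv .
\]
Each $h_l$ is bounded and vanishes on $(-\infty,0]$. The beta integral gives
\begin{equation}\label{dual}
\int e_s(u)h_l(u)\,du=g_l(s),\qquad s\in\R .
\end{equation}
The Fourier transform of $h_l$ is that of $g_l$ times a multiplier that does not
depend on $l$ and has modulus $C|\lambda|^{(1-\alpha)/2}\le C(1+\lambda^2)^{1/2}$.
The functions $g_l(\cdot-i)$ have disjoint supports. Hence, for finitely many real
$a_{i,l}$,
\begin{equation}\label{bessel}
\Big\|\sum_{i,l}a_{i,l}h_l(\cdot-i)\Big\|_{L^2(\R)}^2
\le C\Big\|\sum_{i,l}a_{i,l}g_l(\cdot-i)\Big\|_{W^{1,2}(\R)}^2
\le C\sum_{i,l}a_{i,l}^2 .
\end{equation}
Taking coordinates extends this to coefficients in a Hilbert space. Define
\[
G^\alpha_i:=J_q(\one_{[i,i+1]}),\qquad F_{i,l}:=J_{q-1}(g_l(\cdot-i)),\qquad
\Gamma_i:=\sum_{l=1}^NF_{i,l}^2 .
\]
By \eqref{dual},
\begin{equation}\label{diag}
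\langle\DD G^\alpha_k,h_l(\cdot-i)\rangle
=qJ_{q-1}\big(\one_{[k,k+1]}\,g_l(\cdot-i)\big)=qF_{i,l}\one_{\{k=i\}} .
\end{equation}

\begin{lem}\label{L5}
We have $\E\Gamma_i^{-3}\le C$.
\end{lem}
\begin{proof}
If $q=1$, then $\Gamma_i$ is a positive constant. Let $q\ge2$ and, by stationarity,
$i=0$. For $x\in[0,1]^N$, shift the white noise $dW$ by $h_x:=\sum_lx_lh_l$. By
\eqref{dual} and the disjointness of the supports, $F_{0,l}$ becomes
\[
F_l(x_l):=\sum_{k=0}^{q-1}\binom{q-1}{k}x_l^k\,J_{q-1-k}(g_l^{k+1}).
\]
This is a polynomial in $x_l$ alone. Its degree is $q-1$, and its leading
coefficient is the constant $\int g_l^q>0$. If $|F_l(x_l)|\le\varepsilon$, then
$x_l$ is within $C\varepsilon^{1/(q-1)}$ of one of the $q-1$ complex roots. So, for
every sample point,
\[
\mathrm{Leb}\{x\in[0,1]^N:\ \max_l|F_l(x_l)|\le\varepsilon\}\le C\varepsilon^{N/(q-1)} .
\]
By the Cameron--Martin formula, for each $x$,
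\[
\PP\big(\max_l|F_{0,l}|\le\varepsilon\big)
=\E\Big[\one_{\{\max_l|F_l(x_l)|\le\varepsilon\}}\,e^{-I_1(h_x)-\|h_x\|^2/2}\Big].
\]
Integrate over $x\in[0,1]^N$ and apply the Cauchy--Schwarz inequality. The
exponential is bounded in $L^2$ by \eqref{bessel}. For $\varepsilon\le1$ we obtain
$\PP(\Gamma_0\le\varepsilon^2)\le C\varepsilon^{N/(2q-2)}\le C\varepsilon^7$, which
implies the lemma.
\end{proof}

\subsection{The Lower Bound}
\begin{prop}\label{P2}
For $\alpha,\alpha'\in\mathcal I$, the total variation distance between the laws of
$G^\alpha:=(G^\alpha_i)_{0\le i<n}$ and $G^{\alpha'}$ is at most
$C\sqrt n\,|\alpha-\alpha'|$.
\end{prop}
\begin{proof}
Construct all the $G^\alpha$ from the same $W$. The kernel of $G^\alpha_0$ is
$c_\alpha^qf^\alpha$, where
\[
f^\alpha(u):=\int_0^1\prod_{a=1}^q(s-u_a)_+^{-(1+\alpha)/2}\,ds .
\]
Let $0<\alpha_1<\min\mathcal I$ and $\max\mathcal I<\alpha_2<1/q$. For a.e.\ $u$, the
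function $\alpha\mapsto f^\alpha(u)$ is holomorphic on
$\alpha_1<\mathrm{Re}\,\alpha<\alpha_2$. There it is bounded in modulus by
$f^{\alpha_1}(u)+f^{\alpha_2}(u)$, which is in $L^2(\R^q)$. By Cauchy's estimates,
$\alpha\mapsto G^\alpha_i$ is continuously differentiable in $L^2(\PP)$. Its
derivative $\dot G_i$ lies in the $q$th chaos. By stationarity,
$\|\dot G_i\|_2\le C$ for all $i$.

Put
\[
a_{i,l}:=\frac{\dot G_iF_{i,l}}{q\,\Gamma_i},\qquad
U:=\sum_{i=0}^{n-1}\sum_{l=1}^Na_{i,l}\,h_l(\cdot-i).
\]
Then
\[
|a_{i,l}|\le|\dot G_i|\,\Gamma_i^{-1/2},\qquad
\|\DD a_{i,l}\|\le\|\DD\dot G_i\|\,\Gamma_i^{-1/2}
+3|\dot G_i|\,\Gamma_i^{-1}\sum_{l'}\|\DD F_{i,l'}\| .
\]
These bounds hold uniformly when $\Gamma_i$ is replaced by $\Gamma_i+\varepsilon$ in
the definition of $a_{i,l}$. By Lemma~\ref{L5}, H\"older's inequality and the
equivalence of norms, letting $\varepsilon\downarrow0$ shows that $a_{i,l}$ belongs
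to $\mathbb D^{1,2}$ with norm at most $C$. Hence \eqref{bessel} gives
\[
\E\,\delta(U)^2\le\E\|U\|^2+\E\|\DD U\|^2\le Cn .
\]
By \eqref{diag}, $\langle\DD G^\alpha_k,U\rangle=\dot G_k$ for $0\le k<n$. So, for
$\varphi\in C^1(\R^n)$ with $|\varphi|\le1$ and bounded gradient,
\[
\frac{d}{d\alpha}\E\varphi(G^\alpha)
=\sum_k\E\big[\partial_k\varphi(G^\alpha)\dot G_k\big]
=\E\langle\DD(\varphi(G^\alpha)),U\rangle
=\E\big[\varphi(G^\alpha)\,\delta(U)\big].
\]
The right side is at most $C\sqrt n$ in absolute value. Integrate in $\alpha$ and
take the supremum over $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
Fix $(H,\sigma)\in\mathcal O$, and write $\kappa(H)$ and $\alpha(H)$ to show the
dependence on $H$. Under $\PP^n_{H,\sigma}$, the vector of increments has the law of
$\sigma n^{-H}\kappa(H)G^{\alpha(H)}$, by \eqref{ss}. Put
\[
H_n:=H+\frac{2c}{\sqrt n},\qquad
\sigma_n:=\sigma\,n^{H_n-H}\frac{\kappa(H)}{\kappa(H_n)} .
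\]
Then $(H_n,\sigma_n)\in\mathcal O$ for large $n$, and the scale factor
$\sigma n^{-H}\kappa(H)$ is the same for both parameters. By Proposition~\ref{P2},
the total variation distance between $\PP^n_{H,\sigma}$ and $\PP^n_{H_n,\sigma_n}$
is at most $4Cc/q$. This is at most $1/2$ if $c$ is small. The events
$\{\sqrt n|T_n-H|<c\}$ and $\{\sqrt n|T_n-H_n|<c\}$ are disjoint. Hence the two
error probabilities add up to at least $1/2$, and one of them is at least $1/4$.
\end{proof}

\end{document}
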